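# A short proof of the Bazzoni–Positselski theorem on covers and direct limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the main theorem of Bazzoni and Positselski relating $\operatorname{Add}(M)$-covers, direct limits and perfect decompositions. The structure theory of topologically perfect rings is replaced by the construction of one ring element for each simple discrete module. The proof needs fewer hypotheses than the original. In particular, it applies to all complete separated rings with a base of open two-sided ideals.

## 1. The theorem

A *topological ring* is always complete and separated, with a base of neighbourhoods of zero consisting of open right ideals. A *discrete module* is a right module whose elements have open annihilators. An ideal $K$ is *T-nilpotent* (short for topologically left T-nilpotent) if $a_1\cdots a_n\to0$ for every sequence $(a_n)$ in $K$.

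Call a topological ring $R$ **admissible** if it has a closed T-nilpotent two-sided ideal $K$ with a topological ring isomorphism $R/K\cong\prod_\delta T_\delta$, where each topological ring $T_\delta$ has one of these properties:

* **(α)** its open two-sided ideals form a base at zero;
* **(β)** it has a countable base at zero;
* **(γ)** its category of discrete modules is locally coherent.

Let $M$ be an object of a cocomplete additive category $\mathcal A$. The class $\operatorname{Add}(M)$ consists of the summands of coproducts of copies of $M$. We use the following definitions from [BP].

* For a class $\mathcal L$, an *$\mathcal L$-cover* of $Y$ is a morphism $q:L\to Y$ with $L\in\mathcal L$ such that every morphism from an object of $\mathcal L$ to $Y$ factors through $q$, and every $u:L\to L$ with $qu=q$ is invertible.
* $M$ satisfies the *telescope Hom exactness condition* (THEC) if, for every sequence $M\to M\to\cdots$, the functor $\operatorname{Hom}(M,-)$ preserves right exactness of
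$$M^{(\omega)}\xrightarrow{\,1-\mathrm{shift}\,}M^{(\omega)}\longrightarrow\varinjlim M\longrightarrow0.$$
* $M$ has a *perfect decomposition* if morphisms into coproducts in $\operatorname{Add}(M)$ are determined by their components, and $M\cong\coprod_\xi M_\xi$ with the following property. For every sequence of nonisomorphisms $f_n:M_{\xi_n}\to M_{\xi_{n+1}}$, the composites $f_n\cdots f_1$ are the components of a morphism $M_{\xi_1}\to\coprod_nM_{\xi_{n+1}}$.

For a set $X$, let $R[[X]]=\varprojlim_I(R/I)^{(X)}$, where $I$ runs over the open right ideals. This is the set of $X$-indexed families in $R$ tending to zero. The functor $X\mapsto R[[X]]$ is a monad, and its algebras are the left *$R$-contramodules*. We denote their category by $\mathcal B$.

**Theorem.** *Let $\mathcal A$ be a cocomplete additive category and let $M\in\mathcal A$ satisfy THEC. Let $R=\operatorname{End}(M)^{\mathrm{op}}$ be a topological ring such that the monads $X\mapsto\operatorname{Hom}(M,M^{(X)})$ and $X\mapsto R[[X]]$ are isomorphic. If $R$ is admissible, the following are equivalent.*

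1. *Every object of $\mathcal A$ has an $\operatorname{Add}(M)$-cover.*
2. *Every countable direct limit of copies of $M$ has an $\operatorname{Add}(M)$-cover.*
3. *$\operatorname{Add}(M)$ is closed under direct limits in $\mathcal A$.*
4. *Every object of $\mathcal B$ has a projective cover.*
5. *Every countable direct limit of copies of $R$ in $\mathcal B$ has a projective cover.*
6. *The projective objects of $\mathcal B$ are closed under direct limits.*
7. *$M$ has a perfect decomposition.*
8. *Every descending chain of cyclic discrete $R$-modules terminates.*

*If all the factors $T_\delta$ satisfy (α), these conditions are also equivalent to:*

9. *Every discrete quotient ring of $R$ is left perfect.*

This contains the main theorem [BP, Theorem 0.1]. The monad hypothesis says that $\operatorname{Add}(M)$ is equivalent to the category of projective contramodules, with $M$ corresponding to $R$. It is stated in this form in [BP, Corollary 7.3], where Theorem 0.1 is proved.

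The classes (a), (b), (c) of [BP] are special cases of (α). Rings of class (d) are admissible with all factors of type (α). Classes (e) and (f) are (β) and (γ), and rings of class (g) are admissible.

### Previous work

The prototype is Bass's Theorem P [Ba]. The only earlier proof of the full theorem that I know is the one in [BP]. It rests on three companion papers [P, PS, BPS] and on Enochs's existence theorem for covers in the categorical form of [PR]. The companion papers in turn use:

* a Nakayama lemma for arbitrary contramodules;
* strongly closed ideals and a topological Wedderburn–Artin theorem;
* the decomposition theorem of Angeleri Hügel and Saorín [AS];
* for (γ), Roos's structure theory of locally Noetherian categories [Ro].

Later results concern different statements. For modules, Šaroch [Ša] proves (1)⇔(3)⇔(7) without THEC, either under an extra set-theoretic axiom or for direct sums of $\aleph_n$-generated modules with $n$ fixed. His argument uses covers of uncountable direct limits. Zhang [Z] gives a counterexample to the general Enochs conjecture under $V=L$.

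### What is new

The proof below uses none of the machinery just listed, and no existence theorem for covers. It has two main steps.

* The chain condition yields, for each simple discrete module, an element of $R$ that projects this module onto a line and kills the other simple modules (§5).
* Isomorphisms of projective contramodules can be tested on simple discrete modules. Covers and perfect decompositions are then obtained by choosing bases of vector spaces (§4).

The proof also removes local presentability of $\mathcal A$, strong closedness of $K$, and the commutativity, countability or finiteness assumptions in the two-sided case. The general two-sided case was left open in [P, §1.2].

Apart from formal properties of the definitions, we quote only three classical facts about an ordinary ring $A$.

* **Bass** [Ba, Theorem P]. $A$ is left perfect if and only if it has the descending chain condition (DCC) on principal right ideals. This is used only to translate (9).
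* **Dischinger and Drazin** [Di, Dr]. If all chains $bA\supseteq b^2A\supseteq\cdots$ terminate, then each $b\in A$ has a unique *Drazin inverse*. This is an element $c$ with $bc=cb$, $c=bc^2$, and $b^n=b^{n+1}c$ for some $n$. This is used only for (α).
* **Björk** [Bj, Theorem 2]. An $A$-module with DCC on cyclic submodules has DCC on finitely generated submodules. This is used only for (γ).

## 2. Formal preliminaries

We recall the basic formalism; see [P, §§2.7–2.8]. A contramodule has sums $\sum r_ic_i$ whenever $r_i\to0$. The category $\mathcal B$ is abelian and cocomplete, with kernels and cokernels computed in abelian groups. One has $\operatorname{Hom}_{\mathcal B}(R[[X]],C)=C^X$, and the projectives are the summands of the free contramodules $R[[X]]$.

For a discrete module $N$, the *contratensor product* $N\odot C$ is the quotient of $N\otimes_{\mathbb Z}C$ by the relations
$$x\otimes\sum r_ic_i=\sum xr_i\otimes c_i.$$
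The sum on the right is finite. We write $f_N$ for $N\odot f$. The definition gives
$$\operatorname{Hom}_{\mathbb Z}(N\odot C,V)=\operatorname{Hom}_{\mathcal B}(C,\operatorname{Hom}_{\mathbb Z}(N,V)).$$
Hence $\odot$ preserves colimits in each variable, and $N\odot R[[X]]=N^{(X)}$ via $x\otimes(r_i)\mapsto(xr_i)$.

Passing to summands, we get $N\odot Re=Ne$ for an idempotent $e$. Likewise, for every projective $P$,
$$-\odot P\ \text{ is exact},\qquad P\xrightarrow{\ \sim\ }\varprojlim\nolimits_I\,(R/I)\odot P. \tag{A}$$

Morphisms $Re\to Re'$ are right multiplications by elements of $eRe'$, and we identify them with these elements.

**Lemma 1.** *We have (4)⇒(1)⇒(2)⇒(5) and (6)⇒(3)⇒(2). Moreover, (7) is equivalent to:*

**(7′)** *$R\cong\coprod_\xi Re_\xi$ in $\mathcal B$ for idempotents $e_\xi$ such that $a_1\cdots a_n\to0$ for every sequence of nonisomorphisms $a_n\in e_{\xi_n}Re_{\xi_{n+1}}$.*

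*Proof.* The monad isomorphism makes $\Psi Y=\operatorname{Hom}(M,Y)$ a contramodule, with $\Psi(M^{(X)})=R[[X]]$. For $L\in\operatorname{Add}(M)$ and $Y\in\mathcal A$,
$$\operatorname{Hom}_{\mathcal A}(L,Y)\xrightarrow{\ \sim\ }\operatorname{Hom}_{\mathcal B}(\Psi L,\Psi Y), \tag{B}$$
since both sides equal $(\Psi Y)^X$ when $L=M^{(X)}$. Idempotents split in $\mathcal A$, so $\Psi$ identifies $\operatorname{Add}(M)$ with the projectives of $\mathcal B$.

By (B), $Y$ has an $\operatorname{Add}(M)$-cover if and only if $\Psi Y$ has a projective cover. This gives (4)⇒(1). A countable direct limit can be computed along a cofinal sequence, and THEC says that $\Psi$ takes the limit of $M\to M\to\cdots$ to the limit of the corresponding sequence $R\to R\to\cdots$. This gives (2)⇒(5).

Assume (6), and let $(L_i)$ be a direct system in $\operatorname{Add}(M)$. Then $\varinjlim\Psi L_i\cong\Psi L$ for some $L\in\operatorname{Add}(M)$. By (B), $\operatorname{Hom}(L,Y)\cong\varprojlim\operatorname{Hom}(L_i,Y)$ naturally in $Y$. Thus $L\cong\varinjlim L_i$, proving (3). The implications (1)⇒(2) and (3)⇒(2) are trivial.

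Finally, $\Psi$ turns (7) into the same statement about $R$, whose summands have the form $Re$. Coproducts of projectives embed in products, because this holds for free contramodules. So morphisms into them are determined by their components. The coproduct $\coprod_nRe_n$ consists of the sequences $r_n\in Re_n$ tending to zero. Hence (7)⇔(7′). ∎

## 3. Covers imply the chain condition

The next lemma is due to [BPS], and the proof is a short form of their local splitting argument.

**Lemma 2.** *If a direct limit $D$ of projective contramodules has a projective cover, then $D$ is projective. In particular, (4)⇒(6).*

*Proof.* Write $D=\varinjlim P_i$ and $F=\coprod P_i$. Let $p:F\to D$ be the canonical epimorphism and $q:Q\to D$ the cover, which is also an epimorphism. Choose $u:Q\to F$ and $v:F\to Q$ with $pu=q$ and $qv=p$.

For an index $k$, define $\pi_k:F\to F$ to be the transition map $P_i\to P_k$ on the summands with $i\le k$, and the identity on the others. Then $p\pi_k=p$. Hence $qv\pi_ku=q$, and $v\pi_ku$ is invertible.

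Let $N$ be discrete and $z\in\ker q_N$. The element $u_N(z)\in\bigoplus_iN\odot P_i$ has finite support and vanishes in $\varinjlim N\odot P_i$. It is therefore killed by $(\pi_k)_N$ for some $k$, and so $z=0$.

Taking $N=R/I$ for all open right ideals $I$ and applying (A) to $Q$, we see that $q$ is injective. Thus $D\cong Q$. ∎

The following is Bass's argument, adapted to contramodules as in [P].

**Lemma 3.** *(5)⇒(8).*

*Proof.* Let $N=x_1R\supseteq x_2R\supseteq\cdots$ be discrete, with $x_{n+1}=x_na_n$. After factoring out the intersection, we may assume $\bigcap_nx_nR=0$. We must show that some $x_n$ is zero.

By (5) and Lemma 2, the contramodule
$$D=\varinjlim\,(R\xrightarrow{\cdot a_1}R\xrightarrow{\cdot a_2}\cdots)$$
is a summand of some $R[[X]]$. Let $d_n\in D$ be the image of $1$ from the $n$th copy of $R$, so that $d_n=a_nd_{n+1}$.

The element $z=x_n\otimes d_n$ of $N\odot D\subseteq N^{(X)}$ is independent of $n$. Its coordinates lie in every $x_nR$, so $z=0$. But $z$ is the class of $x_1$ in
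$$N\odot D=\varinjlim\,(N\xrightarrow{\cdot a_1}N\xrightarrow{\cdot a_2}\cdots).$$
Hence $x_n=0$ for some $n$. ∎

## 4. Projectors give covers and decompositions

From now on, "simple" means simple discrete. Let $H$ be the closed two-sided ideal of elements annihilating all simple modules.

Let $s$ be a nonzero element of a simple module $S$, with annihilator $\mathfrak m$. Note that $1+\mathfrak m=\{t\in R:st=s\}$ is closed, and is stable under multiplication. Call $a\in R$ a **projector** for $s$ if
$$a\in1+\mathfrak m\qquad\text{and}\qquad a\mathfrak m\subseteq H.$$

Let **(P)** be the conjunction of the following conditions.

* **(P1)** Every nonzero discrete module has a simple submodule.
* **(P2)** Every simple module has a nonzero element admitting a projector.

**Lemma 4.** *Assume (P1).*

*(i) $H$ is T-nilpotent.*

*(ii) A morphism $f$ of projective contramodules is invertible if $f_S$ is bijective for every simple $S$.*

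*Proof.* Let $N$ be a discrete module.

(i) Let $N'$ be the submodule of those $x\in N$ such that $xa_1\cdots a_n$ is eventually zero for every sequence $(a_n)$ in $H$. If $N'\ne N$, then (P1) applied to $N/N'$ gives $x\notin N'$ with $xH\subseteq N'$. But $xH\subseteq N'$ implies $x\in N'$. Thus $N'=N$. Now take $x=1+I\in R/I$.

(ii) Since $\odot$ preserves direct limits, Zorn's lemma gives a submodule $N'\subseteq N$ maximal with $f_{N'}$ bijective. If $N'\neq N$, choose a simple submodule $N''/N'$ of $N/N'$. By (A) and the five lemma, $f_{N''}$ is bijective, a contradiction. Thus every $f_N$ is bijective, and so is $f=\varprojlim f_{R/I}$. ∎

**Proposition 5.** *(P) implies (4) and (7′).*

*Proof.* Let $S$ run through representatives of the simple modules. For each $S$, fix $0\ne s\in S$ with annihilator $\mathfrak m$ and a projector $a$.

*Making $a$ idempotent.* We use the usual iteration. The element $h=a^2-a$ lies in $a\mathfrak m\subseteq H$, so $h^n\to0$ by Lemma 4(i). Put $a_0=a$, $a_{n+1}=3a_n^2-2a_n^3$ and $h_n=a_n^2-a_n$. Then
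$$h_{n+1}=h_n^2(4h_n-3),\qquad a_{n+1}-a_n=h_n(1-2a_n).$$
Thus $h_n\in h^{2^n}\mathbb Z[a]$, and $(a_n)$ converges to an idempotent $e_S\in a+H$. This is again a projector for $s$.

Put $P_S=Re_S$, and let $k_S$ be the division ring $\operatorname{End}_R(S)$. For a simple module $S'$, every element of $S'e_S$ is killed by $\mathfrak m$, so it has the form $\varphi(s)$ with $\varphi:S\to S'$. Conversely, $\varphi(s)=\varphi(s)e_S$. Therefore
$$S\odot P_S=k_Ss,\qquad S'\odot P_S=0\quad\text{for }S'\not\cong S. \tag{C}$$

*Covers.* For any contramodule $C$, the group $S\odot C$ is a $k_S$-vector space. Since $S=sR$, each of its vectors has the form $s\otimes c$. The morphism $P_S\to C$, $r\mapsto rc$, sends the basis vector in (C) to $s\otimes c$.

Hence we can prescribe any family of vectors in $S\odot C$ for each $S$, and find a morphism $\coprod_SP_S^{(X_S)}\to C$ sending the standard bases to these families. In particular, by prescribing bases, we obtain
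$$q:Q=\coprod\nolimits_SP_S^{(X_S)}\longrightarrow C\qquad\text{with every }q_S\text{ bijective}.$$

We claim that $q$ is a projective cover. Choose an epimorphism $p:F\to C$ with $F$ projective, and lift $q$ to $f:Q\to F$. By right exactness, $S\odot\ker p$ maps onto $\ker p_S$. Prescribe vectors in $S\odot\ker p$ that lift a basis of $\ker p_S$. This gives a projective $Q'$ and a morphism $g:Q'\to\ker p\subseteq F$ such that each $g_S$ is an isomorphism onto $\ker p_S$.

By Lemma 4(ii), $(f,g):Q\oplus Q'\to F$ is invertible. Since $p\circ(f,g)=(q,0)$, the map $q$ is an epimorphism. If $qu=q$, then every $u_S$ is the identity, so $u$ is invertible by Lemma 4(ii). This proves (4).

*The decomposition.* For $C=R$, Lemma 4(ii) shows that $q$ is an isomorphism. So $R$ is a coproduct of copies of the $P_S$.

Let $b\in e_SRe_{S'}$ be a morphism $P_S\to P_{S'}$. By (C), its contratensor products with the simple modules are either all bijective or all zero. In the first case $b$ is an isomorphism, by Lemma 4(ii). In the second case $b=e_Sb$ annihilates every simple module, so $b\in H$. Lemma 4(i) now gives (7′). ∎

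**Proposition 6.** *(7′) implies (P).*

*Proof.* For a discrete module $N$ we have $N=N\odot R\cong\bigoplus_\xi Ne_\xi$. So if $N\ne0$, some $Ne_\xi$ is nonzero.

Suppose that $N\neq0$ has no simple submodule. Choose $0\ne x_1\in Ne_{\xi_1}$. Given $x_n$, choose a nonzero proper submodule $N'\subset x_nR$ and an element $0\ne x_{n+1}\in N'e_{\xi_{n+1}}$. Then $x_{n+1}=x_na_n$ for some $a_n\in e_{\xi_n}Re_{\xi_{n+1}}$. This $a_n$ is not an isomorphism, because $x_n\notin x_{n+1}R$. Yet $x_1a_1\cdots a_n\neq0$ for all $n$, contrary to (7′). This proves (P1).

Given a simple module $S$, choose $e=e_\xi$ and $0\ne s\in Se$, with annihilator $\mathfrak m$. We claim that $e$ is a projector for $s$. Otherwise $xe\mathfrak m\neq0$ for some $x$ in a simple module. By simplicity, $xer=xe$ for some $r\in\mathfrak m$.

The element $b=ere$ kills $s=se$, so it is a nonisomorphism of $Re$. Hence $b^n\to0$. This contradicts $xeb^n=xe\ne0$. ∎

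## 5. The chain condition gives projectors

Only this section uses admissibility. The idea is to find an element that generates a minimal closed right ideal meeting $1+\mathfrak m$. It resembles the proof of the Ellis–Numakura lemma for compact semigroups. The relevance of linear compactness to case (γ) goes back to [Ro].

**Proposition 7.** *A topological ring $R$ satisfying (8) and one of (α), (β), (γ) satisfies (P).*

*Proof.* A minimal nonzero cyclic submodule is simple, so (P1) holds.

Fix a nonzero element $s$ of a simple module, with annihilator $\mathfrak m$. It suffices to find $a\in1+\mathfrak m$ such that
$$a\in atR+I\quad\text{for all }t\in1+\mathfrak m\text{ and all }I\text{ in a base of open right ideals}. \tag{D}$$
Indeed, suppose that $xa\mathfrak m\ne0$ for some $x$ in a simple module. Then $xar=xa$ for some $r\in\mathfrak m$. Applying (D) with $t=1-r$ and $xI=0$ gives $xa=0$, a contradiction. So $a$ is a projector for $s$.

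**Case (α).** Each quotient $R/I$ by an open two-sided ideal has DCC on principal right ideals. Order the idempotents in $1+\mathfrak m$ by $f\le e$ if $f\in eRe$.

If $f\le e$ and they generate the same right ideal modulo $I$, then $e\equiv fe=f$ modulo $I$. So every chain of these idempotents, directed downwards, is eventually constant modulo each $I$. Its limit is an idempotent lower bound in $1+\mathfrak m$. By Zorn's lemma there is a minimal idempotent $e\in1+\mathfrak m$.

Let $t\in1+\mathfrak m$ and put $b=ete$. The Drazin inverses of $b$ in the rings $R/I$ are compatible, by uniqueness, so they define an element $c\in R$. Then $f=bc=cb$ is an idempotent in $eRe$.

Working modulo an open two-sided ideal contained in $\mathfrak m$, we find $n$ with $sb^n=sb^nf$. Since $sb=s$, this says $sf=s$. By minimality, $e=f\in etR$. Thus $a=e$ satisfies (D).

**Case (β).** Let $\mathfrak m=I_0\supseteq I_1\supseteq\cdots$ be a base of open right ideals. Put $a_0=1$. Using (8), choose $a_{n+1}\in a_n+I_n$ with $a_{n+1}R+I_{n+1}$ minimal. Let $a=\lim a_n$, so that $a\in a_n+I_n$ for all $n$.

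For $t\in1+\mathfrak m$ we prove $a\in atR+I_n$ by induction. For $n=0$, both $a$ and $at$ lie in $1+\mathfrak m$. Suppose that $atr\in a+I_n=a_n+I_n$. Then $atr$ was a candidate for $a_{n+1}$, and
$$atrR+I_{n+1}\subseteq aR+I_{n+1}=a_{n+1}R+I_{n+1}.$$
Minimality forces equality, so $a\in atR+I_{n+1}$.

**Case (γ).** Recall that an object is coherent if it is finitely generated and its finitely generated subobjects are finitely presented. Condition (γ) says that the coherent objects generate the category of discrete modules. They are closed under finite direct sums, finitely generated submodules, kernels and cokernels.

Call an open right ideal $I$ *coherent* if $R/I$ is a coherent object. These ideals form a base. Indeed, for any open $I$, lift $1+I$ to an element $y$ of a finite direct sum of coherent objects mapping to $R/I$. The annihilator of $y$ is coherent and lies in $I$.

If $I$ and $J$ are coherent, then so are $I\cap J$ and $bR+I$ for every $b\in R$. Also, $(I+J)/J$ is finitely generated, since it is isomorphic to the kernel of $R/(I\cap J)\to R/I$.

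*Claim. A family of cosets of coherent right ideals with the finite intersection property has a common point.*

Enlarge the family to a maximal such family $\mathcal F$. It is closed under finite intersections. Fix a coherent $J$. The images in $R/J$ of the members of $\mathcal F$ form a downward directed family of cosets of finitely generated submodules. By (8) and Björk's theorem, there is a smallest image.

Choose a point $b_J+J$ of this image. As a coset in $R$, it meets every member of $\mathcal F$, so it belongs to $\mathcal F$. The cosets $b_J+J$ are therefore compatible, and have a common point by completeness. Every member of $\mathcal F$ is one of them, because distinct cosets of the same ideal are disjoint. This proves the claim.

Now fix a coherent $J_0\subseteq\mathfrak m$. Among the elements $x\in R/J_0$ represented by elements of $1+\mathfrak m$, choose one with $xR$ minimal. Its annihilator $J$ is coherent and lies in $\mathfrak m$. By minimality, $xtR=xR$ for every $t\in1+\mathfrak m$.

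Choose a maximal set $\mathcal L$ of coherent right ideals such that $\mathcal L\cup\{1+J\}$ has the finite intersection property. By the claim, this family has a common point $a$.

Given $t\in1+\mathfrak m$, choose $r$ with $xtr=x$. Then $xatr=x$, so $atr$ is also a common point of $\mathcal L\cup\{1+J\}$. For every coherent $I$, the coherent right ideal $atrR+I$ contains this point, so it belongs to $\mathcal L$ by maximality. It therefore contains $a$, which proves (D). ∎

**Lemma 8.** *Suppose that $R/K\cong\prod_\delta T_\delta$ with $K$ closed and T-nilpotent. If every $T_\delta$ satisfies (P), then so does $R$.*

*Proof.* Every nonzero discrete $R$-module $N$ has a nonzero element $x$ with $xK=0$. Otherwise, starting from any $x\neq0$, we could choose $a_n\in K$ with $xa_1\cdots a_n\ne0$ for all $n$.

The module $xR$ is discrete over $\prod T_\delta$. So $x$ is a finite sum of elements $x1_\delta$, where $1_\delta$ is the identity of $T_\delta$. Thus $N$ contains a nonzero discrete $T_\delta$-module for some $\delta$.

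This proves (P1), and shows that every simple $R$-module is a simple module over one factor $T_\delta$. Given a projector in $T_\delta$, extend it by zero in the other factors and take any preimage in $R$. The preimage acts as before on the simple $T_\delta$-modules and kills all other simple modules. So it is a projector over $R$, proving (P2). ∎

## 6. Proof of the theorem

Let $R$ be admissible. A discrete $T_\delta$-module is a discrete $R$-module with the same submodules, so (8) passes from $R$ to each $T_\delta$. Proposition 7 and Lemma 8 therefore give (8)⇒(P).

Together with Lemmas 1–3 and Propositions 5–6, this gives
$$\mathrm{(P)}\Rightarrow(4)\Rightarrow(6)\Rightarrow(3)\Rightarrow(2)\Rightarrow(5)\Rightarrow(8)\Rightarrow\mathrm{(P)},$$
$$(4)\Rightarrow(1)\Rightarrow(2),\qquad \mathrm{(P)}\Leftrightarrow(7).$$
Hence (1)–(8) are equivalent.

Under (8), every discrete quotient ring of $R$ has DCC on principal right ideals, which is (9).

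Conversely, assume (9) and suppose that every $T_\delta$ satisfies (α). A cyclic discrete $T_\delta$-module is a module over some discrete quotient ring $A$ of $T_\delta$. This is also a discrete quotient ring of $R$, so it is left perfect. Any descending chain of cyclic submodules has the form $(xa_1\cdots a_nA)_n$. It terminates because the chain $(a_1\cdots a_nA)_n$ does.

Thus each $T_\delta$ satisfies (8). Proposition 7 and Lemma 8 give (P) for $R$, and hence (1)–(8). ∎

Taking $\mathcal A=\mathcal B$ and $M=R$, which satisfies THEC because it is projective, gives the two-sided case left open in [P].

**Corollary.** *Let $R$ be a complete separated ring with a base of open two-sided ideals. Every left $R$-contramodule has a projective cover if and only if every discrete quotient ring of $R$ is left perfect.*

## References

[AS] L. Angeleri Hügel, M. Saorín, *Modules with perfect decompositions*, Math. Scand. 98 (2006), 19–43.

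[Ba] H. Bass, *Finitistic dimension and a homological generalization of semi-primary rings*, Trans. Amer. Math. Soc. 95 (1960), 466–488.

[BP] S. Bazzoni, L. Positselski, *Covers and direct limits: a contramodule-based approach*, arXiv:1907.05537.

[BPS] S. Bazzoni, L. Positselski, J. Šťovíček, *Projective covers of flat contramodules*, arXiv:1911.11720.

[Bj] J.-E. Björk, *Rings satisfying a minimum condition on principal ideals*, J. Reine Angew. Math. 236 (1969), 112–119.

[Di] F. Dischinger, *Sur les anneaux fortement π-réguliers*, C. R. Acad. Sci. Paris Sér. A 283 (1976), 571–573.

[Dr] M. P. Drazin, *Pseudo-inverses in associative rings and semigroups*, Amer. Math. Monthly 65 (1958), 506–514.

[P] L. Positselski, *Contramodules over pro-perfect topological rings*, arXiv:1807.10671.

[PR] L. Positselski, J. Rosický, *Covers, envelopes, and cotorsion theories in locally presentable abelian categories and contramodule categories*, J. Algebra 483 (2017), 83–128.

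[PS] L. Positselski, J. Šťovíček, *Topologically semisimple and topologically perfect topological rings*, Publ. Mat. 66 (2022), 457–540.

[Ro] J.-E. Roos, *Locally Noetherian categories and generalized strictly linearly compact rings. Applications*, Lecture Notes in Math. 92, Springer, 1969, 197–277.

[Ša] J. Šaroch, *Enochs' conjecture for small precovering classes of modules*, arXiv:2109.15016.

[Z] C. Zhang, *A counterexample to Enochs' conjecture under V = L*, arXiv:2609.25495.
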